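\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewenvironment{proof}{\par\noindent{\bf Proof:}\ }{\qed\par\medskip}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
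\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Inv}{\operatorname{Inv}}

\begin{document}

\begin{center}
{\LARGE\bf Hodge numbers of nearly K\"ahler manifolds\\[2mm] of arbitrary dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract}\\
Let $M$ be a compact strictly nearly K\"ahler manifold of real dimension $2n$, and $h^{p,q}$ the dimension of its space of harmonic $(p,q)$-forms. For every $n$ we determine which of these numbers can be non-zero. The conditions are $3|p-q|\leq\min(p+q,\,2n-p-q)$ and, when $n-3|p-q|$ is $1$, $2$ or $4$, also $p+q=n\geq 7$. For $n=3$ this is a theorem of Verbitsky. The proof is a Bochner argument, which also gives the exact range for orbifolds and without the strictness assumption. We show that the Hodge numbers of a simply connected $M$ are determined by its Betti numbers, and that this fails in general if $\pi_1(M)\neq 1$.
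\end{quote}

{\small\tableofcontents}

\section{Introduction}

\subsection{Nearly K\"ahler manifolds}

An almost Hermitian manifold $(M,g,I)$ is {\bf nearly K\"ahler} when its Levi-Civita connection satisfies $(\nabla^g_XI)X=0$ for all $X$. The foundations of the subject are due to Gray (\cite{Gray76}). The vectors $X$ with $\nabla^g_XI=0$ form a complex subbundle of $TM$. We call its complex rank the {\bf nullity} of $M$, and say that $M$ is {\bf strictly nearly K\"ahler} if the nullity is zero. All manifolds in this paper are connected, and $2n$ denotes the real dimension of $M$.

By a theorem of Nagy (\cite{Nagy}), a complete, simply connected, strictly nearly K\"ahler manifold is a Riemannian product of 6-manifolds, homogeneous spaces and twistor spaces of positive quaternionic K\"ahler manifolds. The 6-dimensional factors have not been classified, and need not be homogeneous (\cite{FH}).

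\subsection{Examples: 3-symmetric spaces}\label{examples}

Let $\fg$ be a compact semisimple Lie algebra, and $\theta$ an automorphism of order 3 whose only invariant ideals are $0$ and $\fg$. Write $\fg=\fl\oplus\fm$, where $\fl$ is the fixed subalgebra and $\fm$ its $\theta$-invariant complement. Let $G$ be the simply connected group of $\fg$, and $L$ the connected subgroup with Lie algebra $\fl$. Give $G/L$ the metric defined by a negative multiple of the Killing form, and the almost complex structure for which $\theta$ acts on $\fm^{1,0}$ as $\zeta:=e^{2\pi\sqrt{-1}/3}$. We call $G/L$ an {\bf irreducible 3-symmetric space}. It is nearly K\"ahler, and strictly so unless $(\fg,\fl)$ is a Hermitian symmetric pair. There are three cases (\cite{WG}, \cite{Gray72}).

\begin{enumerate}
\item $\fg$ is simple and $\theta$ is inner. An example is
\[ \C P^{2k+1}=Sp(k+1)/U(1)Sp(k),\qquad k\geq1. \]
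\item $\fg=\mathfrak{so}(8)$ and $\theta$ is outer. Then either $\fl=\fg_2$ and $n=7$, or $\fl=\mathfrak{su}(3)$ and $n=10$.
\item $G=K^3$, where $K$ is simple and $\theta$ permutes the factors cyclically. Then $G/L=K^3/K$ is a {\bf Ledger--Obata space}, and $n=\dim K$. For $K=SU(2)$ one gets $S^3\times S^3$.
\end{enumerate}

\subsection{Earlier results on harmonic forms}

Let $M$ be compact and nearly K\"ahler. Denote by $\cH^{p,q}(M)$ the space of $(p,q)$-forms which are harmonic for the de Rham Laplacian, and by $h^{p,q}(M)$ its dimension.

Verbitsky (\cite{V}) proved two statements about strictly nearly K\"ahler 6-manifolds. The first is the Hodge decomposition $\cH^k=\bigoplus_{p+q=k}\cH^{p,q}$. The second is a vanishing theorem: a non-zero $h^{p,q}$ lies on the diagonal $p=q$, or is one of $h^{2,1}$, $h^{1,2}$. Another proof was given by Foscolo (\cite{Fos}).

Albanese, Karigiannis, Mart\'\i n-Merch\'an and Milivojevi\'c (\cite{AKMM}) extended the first statement to all dimensions. They recover the second one in dimension 6, where it depends on the $SU(3)$-structure, and discuss the possibility of extending it to twistor spaces. In this paper we find the form which the vanishing theorem takes in every dimension.

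\subsection{The range of the Hodge numbers}

\begin{definition}\label{sigma}
Let $\Sigma_n$ be the set of pairs of integers $(p,q)$ such that
\begin{description}
\item[(i)] $3|p-q|\leq\min(p+q,\ 2n-p-q)$;
\item[(ii)] if $n-3|p-q|\in\{1,2,4\}$, then $p+q=n\geq7$.
\end{description}
\end{definition}

Our main result (Theorem \ref{main}) is that {\em a compact strictly nearly K\"ahler $2n$-manifold with $h^{p,q}\neq0$ exists if and only if $(p,q)\in\Sigma_n$.} For nullity $\kappa$ the exact range is $\Sigma_{n-\kappa}+\{0,\dots,\kappa\}^2$. The range is the same for orbifolds.

Condition (i) describes the rhombus with vertices $(0,0)$, $(\frac{2n}3,\frac n3)$, $(n,n)$, $(\frac n3,\frac{2n}3)$. Condition (ii) removes a few points near two of these vertices, and is void when $3$ divides $n$. The sets $\Sigma_1,\Sigma_2,\Sigma_4$ are empty. The other $\Sigma_n$ contain all $(p,p)$ with $0\leq p\leq n$, and for $n\leq8$ their points with $p>q$ are as follows.
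\[
\begin{array}{c|l}
n=3&(2,1)\\
n=5&\text{none}\\
n=6&(2,1),\ (3,2),\ (4,3),\ (5,4),\ (4,2)\\
n=7&(4,3)\\
n=8&(2,1),\ (3,2),\ (4,3),\ (5,4),\ (6,5),\ (7,6),\ (5,3)
\end{array}
\]

In dimension 6, Verbitsky's theorem implies that the Betti numbers determine the Hodge numbers. We prove this for simply connected compact strictly nearly K\"ahler manifolds of any dimension (Theorem \ref{betti}). Simple connectivity is needed: there is a Riemannian 18-manifold carrying two strictly nearly K\"ahler structures with different Hodge numbers (Remark \ref{counter}).

The proof has three parts. In Section \ref{algebra} we split the tangent bundle into parallel summands of three types. This is a pointwise version of Nagy's theorem, and we derive it by the method of Cleyton and Swann (\cite{ClS}). In Section \ref{symmetric} we compute the Hodge numbers of 3-symmetric spaces. Their cohomology algebras are known (see \cite{KT}); what we add is the bidegree of the odd generators, found by integrating a Chern--Simons form along two parabolas. In Section \ref{harmonic} we show that all harmonic forms are sections of an explicit parallel subbundle of $\Lambda^*(M)$. The analytic input is a splitting of the $\partial$-Laplacian (Section \ref{laplacians}). The LeBrun--Salamon conjecture, proofs of which were announced recently (see e.g.\ \cite{HLW}), is not used.

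We do not determine which Betti numbers occur in dimension 6. For that reason we do not obtain a list of all possible Hodge diamonds.

\section{The algebra of torsion and curvature}\label{algebra}

This section is local and does not involve harmonic forms.

\subsection{The canonical connection}\label{canonical}

Let $\nabla_XY:=\nabla^g_XY+\frac12(\nabla^g_XI)IY$ be the canonical Hermitian connection of a nearly K\"ahler manifold, $T$ its torsion, and $R$ its curvature. We use the following standard facts (\cite{Gray76}, \cite{Kir}, \cite{BM}, \cite{Nagy}). The tensor $g(T(X,Y),Z)$ is a $\nabla$-parallel 3-form of type $(3,0)+(0,3)$, and its kernel is $\{X:\nabla^g_XI=0\}$. The curvature has the pair symmetry $g(R(X,Y)Z,W)=g(R(Z,W)X,Y)$, and hence has type $(1,1)$.

Fix a point $x$ and put $V:=T^{1,0}_xM$. Given a unitary basis $e_a$ of $V$, we write
\[
T_{abc}:=g(T(e_a,e_b),e_c),\qquad R_{a\bar bc\bar d}:=g(R(e_a,\bar e_b)e_c,\bar e_d),
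\]
with $g$ extended complex bilinearly. Thus $T(e_a,e_b)=\sum_cT_{abc}\bar e_c$ and $T(e_a,\bar e_b)=0$. We regard $T$ as an element of $\Lambda^3V^*$. The first Bianchi identity says that the cyclic sums of $R(X,Y)Z$ and of $T(T(X,Y),Z)$ agree. Applied to $e_a,\bar e_b,e_c$, it gives
\begin{equation}\label{bianchi}
R_{a\bar bc\bar d}-R_{c\bar ba\bar d}=-\sum_kT_{ack}\bar T_{bdk}.
\end{equation}

A unitary frame is {\bf adapted} if $T$ has the same components in it as in the chosen basis at $x$. Adapted frames form a principal bundle preserved by $\nabla$, whose structure group is the stabilizer of $T$ in $U(V)$. Let $H$ be the identity component of this compact group, and $\fh$ its Lie algebra. After passing to a finite cover of $M$, the bundle and the connection reduce to $H$. Harmonic forms pull back injectively to finite covers, so {\em in proving vanishing statements we assume that this reduction has been made}.

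Every $H$-invariant subspace of $V$ then defines a parallel subbundle, denoted by the same letter. The curvature takes values in $\fh$, so the pair symmetry gives
\begin{equation}\label{mixed}
R(E,\bar E')=0\quad\text{for orthogonal $H$-invariant subspaces } E,E'\subset V.
\end{equation}

Let $r$ be Gray's Hermitian endomorphism of $V$, with matrix $\sum_{c,d}T_{acd}\bar T_{bcd}$. It commutes with $H$, vanishes on $V_0:=\ker T$, and is positive on $V_0^\perp$. Pairing the equation $A\cdot T=0$ with $T$, we get
\begin{equation}\label{trace}
\tr_V(rA)=0\quad\text{for all }A\in\fh\otimes\C.
\end{equation}

The next lemma is a form of the positivity of Ricci curvature, known from \cite{Gray76} and \cite{Nagy1}.

\begin{lemma}\label{ricci}
The Ricci tensor $\Ric$ of $\nabla$ is positive definite on $V_0^\perp$.
\end{lemma}

\begin{proof}
This tensor has type $(1,1)$, with components $\sum_cR_{c\bar ba\bar c}$. Choose a basis in which $r$ is diagonal, with eigenvalues $r_a$. By \eqref{mixed}, $R_{c\bar ba\bar c}=0$ unless $r_a=r_b=r_c$. In particular, the eigenspaces of $r$ are $\Ric$-orthogonal. Put $b=a$, $d=c$ in \eqref{bianchi}, multiply by $r_c$ and sum over $c$. By \eqref{trace},
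\[
r_a\sum_cR_{c\bar aa\bar c}=\sum_{c,k}r_c|T_{ack}|^2 .
\]
The right hand side is positive when $r_a>0$, and $e_a$ is an arbitrary unit eigenvector.
\end{proof}

\subsection{Three types of summands}

Choose an $H$-invariant orthogonal decomposition
\begin{equation}\label{split}
V=V_0\oplus V_1\oplus\dots\oplus V_l,\qquad T=T_1+\dots+T_l,\quad 0\neq T_j\in\Lambda^3V_j^*,
\end{equation}
with $l$ as large as possible. Then $H=U(V_0)\times H_1\times\dots\times H_l$, where $H_j$ is the connected stabilizer of $T_j$. By \eqref{bianchi} and \eqref{mixed}, $R(V_j,\bar V_j)$ annihilates $V_k$ for $k\neq j$. Hence $R=\sum R_j$, where $R_j$ lives on $V_j$ and takes values in $\fh_j$.

Let $n_j:=\dim_\C V_j$, and let $\fm_j\subset T_xM$ be the real subspace underlying $V_j$. A 3-form on a space of dimension 1, 2 or 4 has a kernel, so
\begin{equation}\label{dims}
n_j=3\quad\text{or}\quad n_j\geq5\qquad(j\geq1).
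\end{equation}

\begin{proposition}\label{types}
Each $V_j$ with $j\geq1$ is of at least one of the following types.
\begin{description}
\item[(i) Six-dimensional type:] $n_j=3$.
\item[(ii) Twistor type:] there is an $H$-invariant orthogonal splitting $V_j=E\oplus F$, where $F$ is a line, such that $T_j=\sigma\wedge\xi_0$. Here $\xi_0\in F^*$ is a unit covector, and $\sigma\in\Lambda^2E^*$ satisfies $\sum_k\sigma_{ak}\bar\sigma_{bk}=\lambda\delta_{ab}$ with $\lambda>0$.
\item[(iii) Homogeneous type:] $R_j$ has the same components in all adapted frames. In particular, it is $H$-invariant and parallel.
\end{description}
\end{proposition}

\begin{proof}
{\bf Step 1:} Let $\cK$ be the space of Riemannian curvature tensors on $\fm_j$ with values in $\fh_j$. By \eqref{bianchi}, the values of $R_j$ in any two adapted frames differ by an element of $\cK$. If $\cK=0$, we obtain (iii). Assume that $\cK\neq0$.

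\medskip
{\bf Step 2:} The values of the elements of $\cK$ span an ideal $\fb\subset\fh_j$. Write $\fm_j=W_0\oplus W_1\oplus\dots$, an orthogonal sum of the $\fb$-fixed subspace $W_0$ and non-trivial irreducible real $\fb$-modules. Let $S\in\cK$. The pair symmetry gives $S(W_0,\cdot)=0$ and $S(W_i,W_k)=0$ for $i\neq k$. The Bianchi identity then gives $S(W_i,W_i)W_k=0$. Therefore $\fb=\bigoplus_{i\geq1}\fb_i$, where $\fb_i$ acts only on $W_i$ and is spanned by the values of curvature tensors on $W_i$.

The modules $W_1,W_2,\dots$ are thus pairwise non-isomorphic. Each of them is preserved by the connected groups $H_j$ and $\{e^{tI}\}$, which normalize $\fb$. So $W_1$ corresponds to an $H$-invariant complex subspace $E\subset V_j$. The operator $r$ preserves $E$ and is a positive scalar on it. By \eqref{trace}, $\fb_1\subset\mathfrak{su}(E)$.

We now use Berger's theorem in its algebraic form (\cite{Ber}, \cite{Sim}; see \cite[Section 4]{ClS}). It says that an irreducible subalgebra of $\mathfrak{so}(W)$ spanned by the values of its curvature tensors either appears on Berger's list, or is the isotropy algebra of an irreducible symmetric space. The latter admits a curvature tensor with non-zero Ricci part, while every curvature tensor with values in $\mathfrak{su}(E)$ is Ricci-flat. Hence $\fb_1=\mathfrak{su}(E)$ or $\fb_1=\mathfrak{sp}(E)$.

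\medskip
{\bf Step 3:} Let $F$ be the orthogonal complement of $E$ in $V_j$, and decompose $T_j$ according to
\[
\Lambda^3V_j^*=\Lambda^3E^*\oplus(\Lambda^2E^*\otimes F^*)\oplus(E^*\otimes\Lambda^2F^*)\oplus\Lambda^3F^*.
\]
All four components are $H$-invariant. The third one vanishes, because $\fb_1$ acts trivially on $F$ and has no fixed vectors in $E$. Since $T_j$ has no kernel, one of the first two is non-zero.

If the first one is non-zero, then $\fb_1=\mathfrak{su}(3)$, as no other $\mathfrak{su}(E)$ or $\mathfrak{sp}(E)$ preserves a non-zero element of $\Lambda^3E^*$. This algebra preserves no non-zero element of $\Lambda^2E^*$, so the second component vanishes. The maximality of $l$ gives $F=0$, and we obtain (i).

Otherwise the second component is non-zero. Then $\fb_1=\mathfrak{sp}(E)$, and $T_j=\sigma\wedge\xi_0+T'$, where $\sigma$ is an invariant symplectic form, $\xi_0\in F^*$ is a unit covector, and $T'\in\Lambda^3F^*$. The vector $e_0$ dual to $\xi_0$ spans an $H$-invariant line. Take $e_a,e_c\in E$ and $e_b,e_d\in F$ in \eqref{bianchi}. The left hand side vanishes by \eqref{mixed}, so $\sigma_{ac}\bar T_{bd0}=0$. Thus $e_0$ lies in the kernel of $T'$, and the maximality of $l$ gives $F=\C e_0$. The condition on $\sigma$ follows from Schur's lemma, and we obtain (ii).
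\end{proof}

\subsection{The homogeneous model}

The construction below is that of Nomizu (\cite{Nom}), and the invariant form is that of Kostant (\cite{Kos}).

\begin{proposition}\label{model}
Let $V_j$ be of homogeneous type. Then there is an irreducible 3-symmetric space $Z_j=G/L$ with $\fm=\fm_j$, whose metric, almost complex structure, torsion and curvature at the origin are $g$, $I$, $T_j$, $R_j$. Moreover, $\fl\subset\fh_j$ has a basis $A_\mu$ such that
\begin{equation}\label{positive}
R_j(u,v)=-\sum_\mu g(A_\mu u,v)A_\mu .
\end{equation}
\end{proposition}

\begin{proof}
Let $\fl$ be the span of the values of $R_j$, which is an ideal of $\fh_j$. On $\fg:=\fl\oplus\fm_j$, extend the bracket of $\fl$ by
\[
[A,u]:=Au,\qquad [u,v]:=-R_j(u,v)-T_j(u,v)\qquad(A\in\fl,\ u,v\in\fm_j).
\]
The Jacobi identity follows from the invariance of $R_j$ and $T_j$ and from the two Bianchi identities. The map $\theta$ which equals $1$ on $\fl$ and $\zeta$ on $V_j$ is an automorphism, because $[V_j,V_j]\subset\bar V_j$ and $[V_j,\bar V_j]\subset\fl\otimes\C$.

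The subspaces $\fl$ and $\fm_j$ are orthogonal for the Killing form, since it is $\theta$-invariant. This form is negative definite on $\fl\subset\mathfrak{so}(\fm_j)$. For non-zero $u\in\fm_j$, Lemma \ref{ricci} gives
\[
\tr(\operatorname{ad}u)^2=-|T_j(u,\cdot)|^2-2\Ric(u,u)<0 .
\]
Hence $\fg$ is compact and semisimple.

Extend $g|_{\fm_j}$ to a bilinear form $B$ on $\fg$ by $B(\fl,\fm_j)=0$ and $B(R_j(u,v),A):=-g(Au,v)$. The pair symmetry shows that $B$ is well defined and symmetric. It is $\operatorname{ad}$-invariant and $\theta$-invariant by construction.

Suppose that $\fg$ is a sum of two non-zero $\theta$-invariant ideals. Both meet $\fm_j$ non-trivially, because $\fl$ acts faithfully. They are $B$-orthogonal, and are preserved by the connected group of automorphisms $H_j$. They would therefore refine \eqref{split}, which is impossible. So $\theta$ permutes the simple ideals of $\fg$ transitively, and $B$ is a multiple of the Killing form. Being positive on $\fm_j$, it is positive definite. A $B$-orthonormal basis of $\fl$ satisfies \eqref{positive}. Finally, the canonical connection of $G/L$ has torsion $-[u,v]_\fm$ and curvature $-[u,v]_\fl$.
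\end{proof}

\section{Laplacians along parallel subbundles}\label{laplacians}

\subsection{The components of the de Rham differential}

Let $\xi_a$ be the coframe dual to $e_a$. We use the same symbol for exterior multiplication by $\xi_a$, and write $\iota_a$ for its adjoint, the contraction with $e_a$. We abbreviate $\nabla_{e_a}$ and $\nabla_{\bar e_a}$ to $\nabla_a$ and $\nabla_{\bar a}$. In the notation of \cite{V}, $d=N+\partial+\bar\partial+\bar N$, where
\[
\partial=\sum_a\xi_a\nabla_a,\qquad N=\frac12\sum_{a,b,c}T_{abc}\,\xi_a\xi_b\bar\iota_c .
\]
Since $T$ is skew-symmetric, $\nabla$ and $\nabla^g$ define the same divergence, and $\partial^*=-\sum\iota_a\nabla_{\bar a}$. For an odd operator $D$ we put $\Delta_D:=\{D,D^*\}$, where braces denote the anticommutator. Recall the Ricci identity
\begin{equation}\label{ricciid}
\nabla^2_{X,Y}-\nabla^2_{Y,X}=R(X,Y)-\nabla_{T(X,Y)}.
\end{equation}

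The following theorem is due to Verbitsky \cite{V} for $n=3$, and to Albanese, Karigiannis, Mart\'\i n-Merch\'an and Milivojevi\'c \cite{AKMM} in general. We include a verification in our notation.

\begin{theorem}\label{eight}
A form on a compact nearly K\"ahler manifold is harmonic if and only if it is annihilated by $N,\partial,\bar\partial,\bar N$ and by their adjoints. In particular, $\cH^*(M)=\bigoplus\cH^{p,q}(M)$.
\end{theorem}

\begin{proof}
The operators $\xi_a$ and $\bar\iota_b$ all anticommute, and $T$ is parallel. Hence $\{N,\bar N^*\}=\{N,\bar\partial^*\}=\{\partial,\bar N^*\}=0$. Using \eqref{ricciid} and $R(e_a,e_b)=0$, we also find
\[
\{\partial,\bar\partial^*\}=\sum T_{abc}\,\xi_a\bar\iota_b\nabla_{\bar c}=-\{N,\partial^*\}=-\{\bar\partial,\bar N^*\}.
\]
Adding these relations and their adjoints gives $\Delta_d=\Delta_{\partial-\bar\partial}+\Delta_N+\Delta_{\bar N}$. So a harmonic form is annihilated by $d$, $\partial-\bar\partial$, $N$, $\bar N$ and their adjoints, which proves the ``only if'' part. The converse is obvious. The last assertion holds because all eight operators are bihomogeneous.
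\end{proof}

Denote by $H^{p,q}(M)\subset H^{p+q}(M,\C)$ the image of $\cH^{p,q}(M)$.

\begin{corollary}\label{pure}
The class of a closed form $\eta$ lies in the sum of those $H^{p,q}(M)$ for which $\eta^{p,q}\neq0$. The cup product respects the bigrading.
\end{corollary}

\begin{proof}
By Theorem \ref{eight}, the orthogonal projection onto harmonic forms preserves the bidegree. It also preserves the class of a closed form.
\end{proof}

\subsection{Splitting the $\partial$-Laplacian}

For an $H$-invariant subspace $E\subset V$, put $\partial_E:=\sum_{e_a\in E}\xi_a\nabla_a$, and let $\bar\partial_E$ be its conjugate. Let $N_j$ be the part of $N$ which comes from $T_j$.

\begin{proposition}\label{partial}
Let $\eta$ be a harmonic form on a compact nearly K\"ahler manifold. Then $\eta$ is annihilated by $\partial_E,\bar\partial_E,\partial_E^*,\bar\partial_E^*$ for every $H$-invariant $E$, and by $N_j,\bar N_j,N_j^*,\bar N_j^*$ for every $j$.
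\end{proposition}

\begin{proof}
Let $E'$ be equal to $E$ or to $E^\perp$. Since $T(e_a,\bar e_b)=0$, the identity \eqref{ricciid} gives
\begin{equation}\label{weitz}
\{\partial_E,\partial_{E'}^*\}=-\sum_{e_a\in E,\ e_b\in E'}\Big(\delta_{ab}\nabla^2_{\bar b,a}+\xi_a\iota_bR(e_a,\bar e_b)\Big).
\end{equation}
For $E'=E^\perp$ this vanishes by \eqref{mixed}. Therefore $\Delta_\partial=\Delta_{\partial_E}+\Delta_{\partial_{E^\perp}}$. Similarly, $\Delta_N=\sum\Delta_{N_j}$, because $N_j$ and $N_k^*$ anticommute for $j\neq k$. All these Laplacians are non-negative, so the assertion follows from Theorem \ref{eight} and complex conjugation.
\end{proof}

\section{Hodge numbers of 3-symmetric spaces}\label{symmetric}

\subsection{The Hodge polynomial}

Let $Z=G/L$ be an irreducible 3-symmetric space. The algebra $\Inv(G)$ of complex invariant polynomials on $\fg$ has free homogeneous generators $P_1,\dots,P_{\rk G}$, which we choose to be eigenvectors of $\theta$. Exactly $\rk L$ of them are fixed by $\theta$. The others can be arranged in conjugate pairs with eigenvalues $\zeta$, $\bar\zeta$, and we denote the degrees of these pairs by $m_1,\dots,m_k$. This is seen in each of the cases of Subsection \ref{examples}.

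\begin{enumerate}
\item If $\theta$ is inner, it fixes all invariants, and $\rk L=\rk G$. So $k=0$.
\item For $\mathfrak{so}(8)$ the generators have degrees $2,4,4,6$. An outer $\theta$ acts non-trivially on $\Inv(G)$ by a real automorphism of order 3. It must fix the generators of degrees 2 and 6, and have eigenvalues $\zeta,\bar\zeta$ in degree 4. Here $\rk L=2$, $k=1$ and $m_1=4$.
\item For $K^3/K$, each generator of $\Inv(K)$ gives three generators of $\Inv(G)$, with eigenvalues $1,\zeta,\bar\zeta$. So $k=\rk K$, and the $m_i\geq 2$ are the degrees of $K$.
\end{enumerate}

Define the {\bf Hodge polynomial} of a compact nearly K\"ahler manifold as $h_M(x,y):=\sum h^{p,q}(M)x^py^q$.

\begin{theorem}\label{threesym}
There is a polynomial $Q$ of degree $n-\sum(2m_i-1)$, with non-negative coefficients, such that
\[
h_Z(x,y)=Q(xy)\prod_{i=1}^k(1+x^{m_i}y^{m_i-1})(1+x^{m_i-1}y^{m_i}).
\]
\end{theorem}

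The degree of $Q$ is $n$ in the first case, $0$ or $3$ in the second, and $0$ in the third. The proof occupies the next two subsections.

\subsection{Chern--Simons forms along two parabolas}

Let $\pi:G\to Z$ be the projection. Decompose the Maurer--Cartan form of $G$ as $\vartheta=A+\phi+\bar\phi$, with values in $\fl$, $\fm^{1,0}$ and $\fm^{0,1}$. For an invariant polynomial $P$ of degree $m$, viewed as a symmetric multilinear form, let $\tau(P)\in H^{2m-1}(G)$ be the class of $P(\vartheta,[\vartheta,\vartheta],\dots,[\vartheta,\vartheta])$.

\begin{lemma}\label{cs}
Let $P\in\Inv(G)$ have degree $m$ and satisfy $P\circ\theta=\zeta P$. Then there is a class $u\in H^{m,m-1}(Z)$ such that $\pi^*u$ is a non-zero constant times $\tau(P)$.
\end{lemma}

\begin{proof}
The three components of the Maurer--Cartan equation are
\begin{gather*}
dA+\tfrac12[A,A]=-[\phi,\bar\phi],\\
d\phi+[A,\phi]=-\tfrac12[\bar\phi,\bar\phi],\qquad d\bar\phi+[A,\bar\phi]=-\tfrac12[\phi,\phi].
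\end{gather*}
The forms $A+s\phi+t\bar\phi$, $(s,t)\in\R^2$, define connections on the principal bundle $G\times_LG_\C$ over $Z$. Their curvatures are
\begin{equation}\label{curv}
F_{s,t}=(st-1)[\phi,\bar\phi]+\tfrac12(s^2-t)[\phi,\phi]+\tfrac12(t^2-s)[\bar\phi,\bar\phi].
\end{equation}
For a path $\gamma$ from $(0,0)$ to $(1,1)$, consider the Chern--Simons form (\cite{ChS})
\[
u_\gamma:=m\int_\gamma P(\phi\,ds+\bar\phi\,dt,\ F_{s,t},\dots,F_{s,t})\in\Lambda^{2m-1}(Z).
\]
It satisfies $du_\gamma=P(F_{1,1})-P(F_{0,0})$, and changes by an exact form when $\gamma$ is changed. We have $F_{1,1}=0$. Also, $F_{0,0}$ takes values in $\fl\otimes\C$, where $P$ vanishes because $P\circ\theta=\zeta P$. So $u_\gamma$ is closed, and its class $u$ is independent of $\gamma$.

Take for $\gamma$ the parabola $t=s^2$. The term $[\phi,\phi]$ then disappears from \eqref{curv}, and each of the $m$ arguments of $P$ has degree at most one in $\phi$. Thus $u_\gamma$ has only components of bidegree $(p,q)$ with $p\leq m$. On the parabola $s=t^2$ we get $q\leq m$ in the same way. By Corollary \ref{pure}, $u\in H^{m,m-1}\oplus H^{m-1,m}$.

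Replacing $(\phi,\bar\phi)$ by $(\zeta\phi,\bar\zeta\bar\phi)$ applies $\theta$ to all arguments of $P$, and so multiplies $u_\gamma$ by $\zeta$. Hence all components of $u_\gamma$ have $p-q\equiv1\pmod 3$. This leaves $u\in H^{m,m-1}$.

On $G$, the class $\pi^*u$ is the transgression from the connection $A$ to the connection $\vartheta$ on the trivial bundle. The transgression form along the segment from $0$ to $A$ vanishes, because $P|_\fl=0$. Therefore $\pi^*u$ is also the transgression along the segment from $0$ to $\vartheta$. This equals $2^{1-m}m\int_0^1(c^2-c)^{m-1}dc\cdot\tau(P)$.
\end{proof}

\subsection{The Cartan model}

We recall two classical results (\cite{Car}, \cite{GHV}). First, $H^*(G,\C)$ is the exterior algebra on the classes $\tau(P_i)$. Second, $H^*(G/L,\C)$ is the cohomology of the Koszul algebra
\[
\Inv(L)\otimes\Lambda(z_1,\dots,z_{\rk G}),\qquad dz_i=P_i|_\fl,
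\]
and the inclusion of $\Inv(L)$ induces the Chern--Weil homomorphism of $G\to G/L$.

Let $C$ be the quotient of $\Inv(L)$ by the ideal generated by the $P_i|_\fl$. It embeds in $H^*(Z)$, so it is finite-dimensional. The $2k$ generators which are not fixed by $\theta$ restrict to zero. The other generators are $\rk L$ in number, and $\Inv(L)$ is a polynomial ring in $\rk L$ variables, so their restrictions form a regular sequence. It follows that $H^*(Z)$ is a free $C$-module of rank $2^{2k}$. The curvature $-[\phi,\bar\phi]$ of $A$ has type $(1,1)$, so $C\subset\bigoplus H^{p,p}(Z)$ by Corollary \ref{pure}.

Lemma \ref{cs} gives classes $u_i\in H^{m_i,m_i-1}$ and $\bar u_i\in H^{m_i-1,m_i}$, $i=1,\dots,k$. The $2^{2k}$ square-free monomials in these classes have linearly independent pullbacks to $G$. On the other hand, $\pi^*$ annihilates the positive degree part $C^+$ of $C$. Hence these monomials form a basis of $H^*(Z)/C^+H^*(Z)$, and therefore a basis of $H^*(Z)$ over $C$. This gives the formula of Theorem \ref{threesym}, with $Q(xy)$ the Hodge polynomial of $C$. The degree of $Q$ is found by observing that the top class has bidegree $(n,n)$. \qed

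\section{Harmonic forms on nearly K\"ahler manifolds}\label{harmonic}

\subsection{The subbundle of harmonic values}

Denote by $\Lambda_j^{*,*}$ the exterior algebra of $V_j^*\oplus\bar V_j^*$, so that $\Lambda^*_x(M)\otimes\C=\Lambda_0\otimes\dots\otimes\Lambda_l$. For each $j\geq1$, fix one of the types of Proposition \ref{types} which applies to $V_j$, and define a bigraded subspace $\cB_j\subset\Lambda_j$ as follows.
\begin{description}
\item[(i)] In the six-dimensional case, $\cB_j:=\Lambda_j^{2,1}\oplus\Lambda_j^{1,2}\oplus\bigoplus_p\Lambda_j^{p,p}$.
\item[(ii)] In the twistor case, $\cB_j:=\bigoplus_p\Lambda_j^{p,p}$.
\item[(iii)] In the homogeneous case, $\cB_j$ is the space of values at the origin of the harmonic forms on the model $Z_j$.
\end{description}

\begin{theorem}\label{values}
Let $\eta$ be a harmonic form on a compact nearly K\"ahler manifold. Then, in every adapted frame, the value of $\eta$ lies in $\Lambda_0\otimes\cB_1\otimes\dots\otimes\cB_l$.
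\end{theorem}

It is enough to show, for each $j$, that $\eta$ takes values in $\cB_j\otimes\bigotimes_{i\neq j}\Lambda_i$. We do this for the three types in turn.

\subsection{Six-dimensional summands}

Here $T_j$ is a non-zero multiple of $\xi_1\wedge\xi_2\wedge\xi_3$. Up to non-zero factors, $\bar N_j=\sum\bar\xi_a\bar\xi_b\iota_c$ and $N_j^*=\sum\bar\xi_c\iota_b\iota_a$, summed over the cyclic permutations $(a,b,c)$ of $(1,2,3)$. If $\alpha\in\Lambda^{p,0}_j$ is non-zero and $\bar N_j\alpha=0$, then all $\iota_c\alpha$ vanish, so $p=0$. If $\alpha\in\Lambda_j^{3,q}$ is non-zero and $N_j^*\alpha=0$, then all $\bar\xi_c\alpha$ vanish, so $q=3$. Together with the conjugate statements, this shows that the joint kernel of $N_j,\bar N_j,N_j^*,\bar N_j^*$ in $\Lambda_j$ is contained in $\cB_j$. It remains to apply Proposition \ref{partial}.

\subsection{Summands of twistor type}

Let $V_j=E\oplus F$, with $F=\C e_0$. Let $w$ be the parallel operator which multiplies a form of bidegree $(p',q')$ along $E$ by $p'-q'$. Write
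\[
\eta=\eta_{00}+\eta_{10}+\eta_{01}+\eta_{11},
\]
where $\eta_{ik}$ has bidegree $(i,k)$ along $F$. We must show that $\eta_{10}=\eta_{01}=0$ and $w\eta_{00}=w\eta_{11}=0$.

\medskip
{\bf Step 1:} Put $a=b=0$ in \eqref{bianchi}, and take $e_c,e_d\in E$. Using \eqref{mixed}, we find that $R(e_0,\bar e_0)$ acts on $E$ as $-\lambda$. Since it annihilates $T_j$, it acts on $F$ as $2\lambda$. It vanishes on the other summands of \eqref{split}. Therefore, on forms of bidegree $(i,k)$ along $F$,
\begin{equation}\label{fibre}
R(e_0,\bar e_0)=\lambda(w-2i+2k).
\end{equation}

\medskip
{\bf Step 2:} By Proposition \ref{partial}, $\eta$ is annihilated by $\xi_0\nabla_0$, $\bar\xi_0\nabla_{\bar0}$, $\iota_0\nabla_{\bar0}$ and $\bar\iota_0\nabla_0$. Separating the bidegrees along $F$, we obtain
\[
\nabla_0\eta_{00}=\nabla_{\bar0}\eta_{00}=0,\qquad\nabla_0\eta_{11}=\nabla_{\bar0}\eta_{11}=0,\qquad\nabla_0\eta_{01}=0.
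\]
By \eqref{ricciid}, $R(e_0,\bar e_0)$ annihilates $\eta_{00}$ and $\eta_{11}$. Then \eqref{fibre} gives $w\eta_{00}=w\eta_{11}=0$.

\medskip
{\bf Step 3:} Suppose that $\eta_{01}$ has a non-zero component $\beta$ in an eigenbundle of $w$, with eigenvalue $\nu$. Then $\nabla_0\beta=0$. Integrating \eqref{ricciid} by parts and using \eqref{fibre}, we get
\[
0\leq\|\nabla_{\bar0}\beta\|^2-\|\nabla_0\beta\|^2=-\big(R(e_0,\bar e_0)\beta,\beta\big)_{L^2}=-\lambda(\nu+2)\|\beta\|^2 .
\]
Hence $\nu\leq-2$.

\medskip
{\bf Step 4:} We have
\[
N_j=\sigma\,\bar\iota_0+\xi_0Y,\qquad\text{where}\quad Y:=\sum_{e_b,e_c\in E}\sigma_{bc}\,\xi_b\bar\iota_c .
\]
The part of $N_j\eta=0$ of bidegree $(1,1)$ along $F$ reads $\xi_0Y\eta_{01}=0$. Since $Y$ raises $w$ by 2, this gives $Y\beta=0$. The relation $\sum_k\sigma_{ak}\bar\sigma_{bk}=\lambda\delta_{ab}$ implies $[Y,Y^*]=\lambda w$. Therefore $\lambda\nu|\beta|^2=|Y^*\beta|^2\geq0$, contrary to Step 3. So $\eta_{01}=0$. Applying this to the harmonic form $\bar\eta$, we get $\eta_{10}=0$.

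\begin{remark}
The equations $N\eta=\bar N\eta=N^*\eta=\bar N^*\eta=0$ suffice for the vanishing theorem in dimension 6, but not in general. If $\dim_\C E=2k$, the form $\sigma^k\wedge\bar\xi_0$ satisfies all four of them. Its bidegree $(2k,1)$ violates Definition \ref{sigma} (i) when $k\geq2$. It is Step 3 that excludes such forms.
\end{remark}

\subsection{Summands of homogeneous type}

Add the formula \eqref{weitz} for $E=E'=V_j$ to its conjugate. In a real orthonormal frame $f_i$ of $\fm_j$, with dual coframe $f^i$, the result is
\[
\Delta_{\partial_{V_j}}+\Delta_{\bar\partial_{V_j}}=-\sum_i\nabla^2_{f_i,f_i}-\sum_{i,k}f^i\iota_{f_k}R_j(f_i,f_k).
\]
This is the part along $V_j$ of the Hermitian Laplacian of Moroianu and Semmelmann (\cite{MS}). An element $A\in\mathfrak{so}(\fm_j)$ acts on forms as $-\sum g(Af_i,f_k)f^i\iota_{f_k}$. By \eqref{positive}, the curvature term is therefore equal to $-\sum_\mu A_\mu^2$. Proposition \ref{partial} now gives
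\[
0=\int_M\Big(\sum_i|\nabla_{f_i}\eta|^2+\sum_\mu|A_\mu\eta|^2\Big).
\]
So the values of $\eta$ are $\fl$-invariant. They are also annihilated by $N_j,\bar N_j,N_j^*,\bar N_j^*$.

An $\fl$-invariant element of $\Lambda_j$ extends to a $G$-invariant form on $Z_j$, which is parallel for the canonical connection. If the element is annihilated by $N_j,\bar N_j,N_j^*,\bar N_j^*$, this form is closed and coclosed. Hence the element lies in $\cB_j$, and Theorem \ref{values} is proved. \qed

\section{The Hodge numbers}

\subsection{The vanishing theorem}

We can now prove the main result.

\begin{theorem}\label{main}
Let $M$ be a compact nearly K\"ahler manifold of real dimension $2n$ and nullity $\kappa$. Then $h^{p,q}(M)=0$ unless
\begin{equation}\label{range}
(p,q)\in\Sigma_{n-\kappa}+\{0,\dots,\kappa\}^2 .
\end{equation}
Conversely, for every $(p,q)$ satisfying \eqref{range} there is a compact homogeneous nearly K\"ahler manifold of dimension $2n$ and nullity $\kappa$ with $h^{p,q}\neq0$. In particular, the Hodge numbers which can be non-zero on a compact strictly nearly K\"ahler $2n$-manifold are exactly those with $(p,q)\in\Sigma_n$.
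\end{theorem}

\begin{proof}
{\bf Step 1:} By Theorem \ref{values}, the bidegree of a non-zero harmonic form is a sum of bidegrees occurring in $\Lambda_0,\cB_1,\dots,\cB_l$. The factor $\Lambda_0$ accounts for $\{0,\dots,\kappa\}^2$. It remains to show that $(p,q)\in\Sigma_n$ whenever
\[
(n,p,q)=\sum_{j=1}^l(n_j,p_j,q_j),\qquad\cB_j^{p_j,q_j}\neq0 .
\]
By conjugation we may assume $p\geq q$. Introduce the additive quantities
\[
a:=2q-p,\qquad b:=n-2p+q .
\]
Condition (i) of Definition \ref{sigma} says that $a,b\geq0$. Also, $a+b=n-3(p-q)$, and $a=b$ is equivalent to $p+q=n$.

\medskip
{\bf Step 2:} Each $(n_j,p_j,q_j)$ is a sum of triples from the following table.
\[
\begin{array}{l|l|c|c}
\text{triple}&\text{parameters}&a&b\\\hline
D=(\nu,c,c)&0\leq c\leq\nu,\ \ \nu=3\text{ or }\nu\geq5&c&\nu-c\\
U_m=(2m-1,m,m-1)&m\geq2&m-2&m-2\\
\bar U_m=(2m-1,m-1,m)&m\geq2&m+1&m+1
\end{array}
\]
For the six-dimensional and twistor types this follows from the definition of $\cB_j$ and from \eqref{dims}. For the homogeneous type it follows from Theorem \ref{threesym}. Indeed, $Q$ is either constant or contributes a triple $D$ with $\nu=\deg Q\in\{3,n_j\}$. The factor of degree $m_i$ contributes $U_{m_i}$, $\bar U_{m_i}$, or a triple $D$ with $\nu=2m_i-1$. Note that $U_3$ comes only from a Ledger--Obata space with $K\neq SU(2)$, and then $n_j\geq8$.

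All entries in the last two columns are non-negative, which proves (i). Suppose that $a+b\in\{1,2,4\}$. No triple in the table has $a+b=1$. So no triple with $a+b=3$ or $a+b\geq5$ can occur in the sum, and all its terms are among $U_2,U_3,U_4$. This gives $p+q=n$. At least one term is $U_3$ or $U_4$, so $n\geq7$. This proves (ii).

\medskip
{\bf Step 3:} For the converse, note that Hodge polynomials are multiplicative under Riemannian products. Multiplying by a flat complex torus of dimension $\kappa$, we reduce to $\kappa=0$. Let $(p,q)\in\Sigma_n$ with $k:=p-q\geq0$, so that
\[
p=2k+a,\qquad q=k+a,\qquad n=3k+a+b .
\]
Put $S:=S^3\times S^3$. It has $n=3$ and $h^{2,1}=1$.

Suppose first that $\nu:=a+b\notin\{1,2,4\}$. Let $X$ be a point if $\nu=0$, the nearly K\"ahler $\C P^\nu$ if $\nu$ is odd, and $\C P^3\times\C P^{\nu-3}$ if $\nu\geq6$ is even. By Theorem \ref{threesym}, $h^{a,a}(X)=b_{2a}(X)\neq0$. Hence $h^{p,q}(S^k\times X)\neq0$, where $S^k$ stands for the product of $k$ copies of $S$.

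Otherwise, (ii) leaves two cases. If $a=b=1$ and $k\geq2$, we take $S^{k-2}\times SU(3)^3/SU(3)$. The last factor has $n=8$ and $(m_1,m_2)=(2,3)$, so its $h^{5,3}$ is non-zero. If $a=b=2$ and $k\geq1$, we take $S^{k-1}\times Spin(8)/G_2$. The last factor has $n=7$ and $h^{4,3}=1$.
\end{proof}

For locally irreducible manifolds the range is much narrower.

\begin{corollary}\label{irred}
Let $M$ be a compact, locally irreducible, strictly nearly K\"ahler manifold.
\begin{description}
\item[(i)] If $M$ is not locally isomorphic to a Ledger--Obata space, then $h^{p,q}=0$ for $|p-q|>1$.
\item[(ii)] If $n>3$ and $M$ is not locally isomorphic to a 3-symmetric space of case 2 or 3 in Subsection \ref{examples}, then $h^{p,q}=0$ for $p\neq q$.
\end{description}
\end{corollary}

\begin{proof}
The summands in \eqref{split} are parallel for $\nabla^g=\nabla-\frac12T$, so $l=1$. In the homogeneous case, $M$ and $Z_1$ are locally isomorphic, since they have the same parallel torsion and curvature (\cite[Chapter VI, \S7]{KN}). Now apply Theorems \ref{values} and \ref{threesym}.
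\end{proof}

\begin{remark}
The nearly K\"ahler twistor space of a compact positive quaternionic K\"ahler manifold of dimension at least 8 is of twistor type, with $E$ horizontal and $F$ vertical (\cite{Nagy}). So all its harmonic forms are sums of $(p,p)$-forms, which settles the vanishing problem for the class of manifolds singled out in \cite{AKMM}. For a smooth base, this can also be deduced from Corollary \ref{pure}, the Leray--Hirsch theorem, and the $Sp(1)$-invariance of harmonic forms on the base (see \cite{Sal}, \cite{SW}).
\end{remark}

\subsection{Hodge numbers and Betti numbers}

\begin{theorem}\label{betti}
Let $M$ be a compact, simply connected, strictly nearly K\"ahler manifold. Then
\begin{equation}\label{product}
\begin{aligned}
h_M(x,y)=Q(xy)&\prod_i\Big(1+\beta_i(xy+x^2y^2)+\gamma_i(x^2y+xy^2)+x^3y^3\Big)\\
\times&\prod_k(1+x^{m_k}y^{m_k-1})(1+x^{m_k-1}y^{m_k}),
\end{aligned}
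\end{equation}
where $Q$ is a polynomial, and $\beta_i\geq0$, $\gamma_i\geq1$, $m_k\geq2$ are integers with $(\beta_i,\gamma_i)\neq(0,1)$. The polynomial $Q$, the pairs $(\beta_i,\gamma_i)$ and the numbers $m_k$ are determined, up to order, by the Betti numbers of $M$. Hence so are all the Hodge numbers.
\end{theorem}

\begin{proof}
By de Rham's theorem, \eqref{split} comes from a decomposition $M=M_1\times\dots\times M_l$ into compact simply connected nearly K\"ahler manifolds. A factor of homogeneous type is isomorphic to its model $Z_j$ (\cite[Chapter VI, \S7]{KN}), and Theorem \ref{threesym} applies to it. By Theorem \ref{values}, a factor of twistor type contributes only to $Q$. By the same theorem and Poincar\'e duality, a 6-dimensional factor contributes a term of the first product, with $\beta=b_2$ and $2\gamma=b_3$. We move this term into $Q$ if $\gamma=0$, and into the second product if $(\beta,\gamma)=(0,1)$. This proves \eqref{product}.

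Let $P(t)=h_M(t,t)$ be the Poincar\'e polynomial. Put $z:=t+t^{-1}$ and $f_i(z):=z^3+(\beta_i-3)z+2\gamma_i$. The $i$-th term of the first product becomes $t^3f_i(z)$, and $Q(t^2)$ is even. Therefore
\begin{equation}\label{ratio}
\frac{P(t)}{P(-t)}=\prod_i\frac{f_i(z)}{-f_i(-z)}\ \prod_k\left(\frac{1+t^{2m_k-1}}{1-t^{2m_k-1}}\right)^2 .
\end{equation}

The discriminant of $f_i$ is $4\big((3-\beta_i)^3-27\gamma_i^2\big)$, which is negative. So $f_i$ has a single real root, and this root is negative because $f_i(0)>0$. The three roots add up to zero. Hence the two non-real roots have positive real part, and they determine $f_i$.

Consider the region where $z\notin\R$ and $\operatorname{Re}z>0$. The denominators $f_i(-z)$ do not vanish there. The second product in \eqref{ratio} has no zeros or poles there either, since $z$ is real when $|t|=1$. Thus the zeros of \eqref{ratio} in this region, with multiplicities, give exactly the non-real roots of the $f_i$. This recovers the pairs $(\beta_i,\gamma_i)$, and with them the second product in \eqref{ratio}.

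If that product is non-empty, its Taylor series begins with $1+4\mu\, t^{2m-1}$, where $m$ is the least of the $m_k$ and $\mu$ is its multiplicity. So all $m_k$ are recovered inductively. Finally, $Q$ is obtained from $P$ by division.
\end{proof}

\begin{remark}\label{counter}
Theorem \ref{betti} fails for manifolds which are not simply connected. Let $S=SU(2)^3/SU(2)$. The cyclic permutation $\theta$ is an automorphism of the nearly K\"ahler structure of $S$, and acts on $\cH^{p,q}(S)$ as $\zeta^{p-q}$. Let $\rho$ be the left translation by $(c,1,1)$, where $c\in SU(2)$ has order 3. It generates a free action of $\Z/3$ which is trivial on cohomology. Let $M_\pm$ be the quotient of $S\times S\times S$ by the free action of $(\theta,\theta^{\pm1},\rho)$. Taking invariants, we find
\begin{align*}
h_{M_+}&=(1+4x^3y^3+x^6y^6)\,h_S,\\
h_{M_-}&=(1+x^4y^2+2x^3y^3+x^2y^4+x^6y^6)\,h_S .
\end{align*}
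So $h^{4,2}(M_+)=0$ and $h^{4,2}(M_-)=1$. A transposition of two factors of $SU(2)^3$ gives an isometry of $S$ which conjugates $\theta$ to $\theta^{-1}$. Hence $M_+$ and $M_-$ are isometric.
\end{remark}

\section{Appendix: nearly K\"ahler orbifolds}

Theorems \ref{eight}, \ref{values} and \ref{main} hold for compact nearly K\"ahler orbifolds, with tensors understood as invariant tensors in uniformizing charts. To see this, we list the steps of the proofs which are not local.

The first is integration by parts. It is valid on a compact orbifold, by a partition of unity subordinate to the charts. The Hodge theorem, which identifies harmonic forms with cohomology, is valid as well (\cite{Bai}).

The second is the passage to a finite cover in Subsection \ref{canonical}. The local groups act freely on unitary frames. So the adapted frames of an orbifold $M$ form a compact manifold $\mathcal P$, with a locally free action of the stabilizer of $T$, and $M$ is the quotient. If $\mathcal P'$ is a connected component of $\mathcal P$, then $\mathcal P'/H$ is a finite orbifold cover of $M$ on which the connection reduces to $H$.

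The third is the computation of Section \ref{symmetric}. It is applied only to the models $Z_j$, which are smooth manifolds built from the tensors at one point of a chart.

The de Rham decomposition of $M$ was used only in Theorem \ref{betti}, which we state for manifolds. Since the examples in Theorem \ref{main} are smooth, the range \eqref{range} is exact for orbifolds too.

\end{document}
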